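\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\bH}{\mathbf H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of super mirabolic duality]{A short proof of quantum super Schur--Weyl duality for mirabolic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 05E10, 17B37, 20G43}
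\keywords{mirabolic Hecke algebra, quantum superalgebra, double centralizer, cyclic vector, truncation}

\begin{abstract}
Jing and Liu deduced a Schur--Weyl duality between the mirabolic Hecke algebra and the quantum general linear superalgebra from the type \(A\) duality of Moon and Mitsuhashi. We give a short proof of their theorem, including the bimodule decomposition, that assumes no form of Schur--Weyl duality. When the alphabet is large, words with distinct letters are cyclic vectors for both actions, and this determines the centralizers. Deleting letters gives the general case, and Young's rule identifies the summands. The same argument proves the type \(A\) duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Schur--Weyl duality was extended to \(\mathfrak{gl}(m|s)\) by Sergeev \cite{Ser84} and Berele--Regev \cite{BR87}, to quantum \(\mathfrak{gl}(m)\) by Jimbo \cite{Jim86}, and to quantum \(\mathfrak{gl}(m|s)\) by Moon \cite{Moo03} and Mitsuhashi \cite{Mit06}. Adding a trivial summand to the natural module enlarges the centralizer. For quantum \(\mathfrak{gl}(m)\), Halverson \cite{Hal04} described it by the \(q\)-rook monoid algebra, following Solomon, and Wan \cite{Wan26} described it by the mirabolic Hecke algebra. Jing and Liu \cite[Theorem~1]{JL26} obtained the super version and based their annihilator and character formulas on it.

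The proof in \cite{JL26} starts from the Moon--Mitsuhashi theorem, with its highest weights, in every degree. It then proves that the resulting multiplicity spaces are simple mirabolic modules and identifies them. Mitsuhashi's proof in turn rests on the Sergeev--Berele--Regev theorem, through a comparison of dimensions under specialization. A second route goes through cyclotomic Hecke algebras. Halverson and Ram \cite{HR04} derived the \(q\)-rook duality from that of Sakamoto and Shoji \cite{SS99}, whose argument Zhao \cite{Zha18} adapted to superalgebras. For other proofs of Jimbo's theorem, see \cite{Ito15,DGM25}.

We prove the theorem of Jing and Liu directly from the action of the generators on words. No earlier duality is used, whether classical, quantum or super.

\subsection{Main Result and Methods}

Let \(\K=\mathbb C(v)\), with \(v\) an indeterminate, and let \(q=v^2\). Take integers \(n\ge1\) and \(m,s\ge0\) with \(r=m+s\ge1\). Write \(\bH\) for the mirabolic Hecke algebra \(H_n^{\mathrm{mir}}(q)\) over \(\K\), and \(U\) for \(U_{v^{-1}}(\mathfrak{gl}(m|s))\). Both algebras act on
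\[
 W=(\K v_\star\oplus V)^{\otimes n},
\]
where \(V\) is the natural \(U\)-module and \(v_\star\) spans an even trivial module. The actions are given in Subsection~\ref{subsec:actions}.

Let \(H(m,s)\) be the set of partitions with \(\lambda_{m+1}\le s\). For such a partition, with conjugate \(\lambda'\), let \(L_{m|s}(\lambda)\) be the simple \(U\)-module of highest weight
\[
 \lambda^\natural=\bigl(\lambda_1,\ldots,\lambda_m,\
 \max(\lambda'_1-m,0),\ldots,\max(\lambda'_s-m,0)\bigr).
\]
The simple \(\bH\)-modules \(N_\lambda\), for \(|\lambda|\le n\), are recalled in Subsection~\ref{subsec:mirabolic}. They are denoted by \(N^{(n)}_{(\lambda,|\lambda|),\K}\) in \cite{JL26}.

\begin{mainthm}[Jing--Liu]
\label{thm:main}
Each of the images of \(\bH\) and \(U\) in \(\End_\K(W)\) is the full centralizer of the other. As a module for the two algebras,
\[
 W\cong\bigoplus_{a=0}^n\
 \bigoplus_{\substack{\lambda\vdash a\\ \lambda\in H(m,s)}}
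 L_{m|s}(\lambda)\otimes_\K N_\lambda .
\]
\end{mainthm}

The space \(W\) has a basis of words in \(\star,1,\ldots,r\). Suppose first that \(r\ge n\), and take a word whose nonstar letters are distinct. Under \(\bH\) it generates its weight space, so any \(U\)-endomorphism agrees on this word with an element of \(\bH\). Under \(U\) it generates all words with the same star positions, so the two operators agree on all of these words. The projections onto the sets of star positions come from \(\bH\), and the duality follows (Proposition~\ref{prop:large}). For arbitrary \(r\), we add \(n\) letters and then delete them (Proposition~\ref{prop:all}).

This part of the proof needs no classification of modules for either algebra, and the cases \(m=0\) and \(s=0\) need no separate treatment. To name the summands we use Halverson's construction, which is the definition of \(N_\lambda\), and Young's rule for symmetric groups. This also gives the character of \(L_{m|s}(\lambda)\), which \cite{JL26} quotes from \cite{BKK00}.

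The individual devices are known. Words with distinct letters, and the passage to smaller rank by an idempotent, belong to the classical theory of Schur algebras \cite[Chapter~6]{Gre80}. Complete reducibility of tensor space is obtained from an invariant form in \cite{BKK00}. The tableaux below and their relation to Young's rule are from \cite{BR87}. The recognition of \(N_\lambda\) through the image of the idempotent \(P_{n-|\lambda|}\) follows \cite{Hal04,JL26}. Our contribution is to combine these devices into a proof that bypasses the earlier dualities.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions and the facts that we quote. Section~\ref{sec:duality} proves Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

We begin with hook tableaux and Young's rule. We then recall the mirabolic Hecke algebra and its simple modules, and write down the two actions on words. Throughout, \([k]=\{1,\ldots,k\}\).

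\subsection{Partitions and hook tableaux}

Order the letters by \(\star<1<\cdots<r\). The parity \(\bar b\) of a letter \(b\) is \(1\) for \(b\in\{m+1,\ldots,r\}\) and \(0\) otherwise. The \emph{weight} of a word or a tableau is \(\gamma=(\gamma_1,\ldots,\gamma_r)\), where \(\gamma_j\) counts the occurrences of \(j\).

A \emph{hook tableau} is a filling of a Young diagram by letters of \([r]\), weakly increasing along rows and down columns, with no even letter repeated in a column and no odd letter repeated in a row. Let \(k_{\lambda\gamma}\) be the number of hook tableaux of shape \(\lambda\) and weight \(\gamma\).

For \(\lambda\vdash a\), let \(\chi^\lambda\) be the irreducible character of \(\mathfrak S_a\), with \(\chi^{(a)}\) trivial. For a weight \(\gamma\) with sum \(a\), let \(\theta_\gamma\) be the linear character of \(\mathfrak S_\gamma=\mathfrak S_{\gamma_1}\times\cdots\times\mathfrak S_{\gamma_r}\) that is trivial on the first \(m\) factors and is the sign on the others. Young's rule states that
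\begin{equation}
\label{eq:young}
 \operatorname{Ind}_{\mathfrak S_\gamma}^{\mathfrak S_a}\theta_\gamma
 =\sum_{\lambda\vdash a}k_{\lambda\gamma}\,\chi^\lambda .
\end{equation}
This is the Schur expansion of \(h_{\gamma_1}\cdots h_{\gamma_m}e_{\gamma_{m+1}}\cdots e_{\gamma_r}\) given by the two Pieri rules \cite[Chapter~I, (5.16), (5.17) and Section~7]{Mac95}.

\begin{lemma}
\label{lem:hook}
A hook tableau of shape \(\lambda\) exists if and only if \(\lambda\in H(m,s)\). In that case one of them has weight \(\lambda^\natural\), and the weight \(\gamma\) of any of them satisfies
\(\gamma_1+\cdots+\gamma_i\le\lambda^\natural_1+\cdots+\lambda^\natural_i\) for all \(i\).
\end{lemma}

\begin{proof}
An even letter \(j\) can occur only in the first \(j\) rows. Hence the entries of row \(j\le m\) are at least \(j\). The entries below row \(m\) are odd and so increase strictly along rows; those in column \(j\) are therefore at least \(m+j\). This forces \(\lambda_{m+1}\le s\). Conversely, if \(\lambda_{m+1}\le s\), these lower bounds themselves form a hook tableau, of weight \(\lambda^\natural\). Being entrywise smallest, it has the most entries in \([i]\) for every \(i\).
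\end{proof}

\subsection{The mirabolic Hecke algebra and its simple modules}
\label{subsec:mirabolic}

The algebra \(\bH\) has generators \(T_1,\ldots,T_{n-1}\) and \(P_1,\ldots,P_n\). Its relations are the type \(A\) braid relations for the \(T_i\), together with
\begin{gather*}
 T_i^2=(q-1)T_i+q,\qquad P_iP_j=P_{\max(i,j)},\qquad
 P_{i+1}=-P_iT_i^{-1}P_i,\\
 P_iT_j=T_jP_i\quad(i<j),\qquad P_iT_j=T_jP_i=-P_i\quad(j<i).
\end{gather*}
Set \(P_0=1\). In terms of \(\mathsf T_i=-q^{-1}T_i\), the relations that change become
\begin{gather*}
 (\mathsf T_i-q^{-1})(\mathsf T_i+1)=0,\qquad
 P_{i+1}=q^{-1}P_i\mathsf T_i^{-1}P_i,\\
 P_i\mathsf T_j=\mathsf T_jP_i=q^{-1}P_i\quad(j<i).
\end{gather*}
This is the presentation of the \(q\)-rook monoid algebra at parameter \(q^{-1}\). As in \cite[Section~2.5]{JL26}, we define \(N_\lambda\) to be Halverson's seminormal module of shape \(\lambda\) for this presentation. We need the following parts of his construction \cite[(3.7), (3.8), Remark~3.1 and Theorem~3.2]{Hal04}.

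\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} The \(N_\lambda\), for \(|\lambda|\le n\), form a complete set of pairwise nonisomorphic simple \(\bH\)-modules.
\item\label{N2} The module \(N_\lambda\) has a basis indexed by the standard tableaux of shape \(\lambda\) with distinct entries from \([n]\). The element \(P_j\) fixes the tableaux with no entry in \([j]\) and kills the others. In particular, \(P_jN_\lambda\ne0\) if and only if \(|\lambda|\le n-j\).
\item\label{N3} For \(\lambda\vdash a\), the elements \(\mathsf T_{n-a+1},\ldots,\mathsf T_{n-1}\) act on \(P_{n-a}N_\lambda\) by the type \(A\) seminormal matrices of shape \(\lambda\).
\end{enumerate}
The matrices in \ref{N3} give an absolutely irreducible representation. They have no pole at \(v=1\), where they become Young's seminormal matrices and afford \(\chi^\lambda\); see \cite[Section~3]{Ram97}. An endomorphism of the simple module \(N_\lambda\) is therefore scalar on \(P_{n-a}N_\lambda\), and hence scalar everywhere:
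\begin{equation}
\label{eq:schur}
 \End_\bH(N_\lambda)=\K .
\end{equation}

\subsection{The tensor actions}
\label{subsec:actions}

The algebra \(U\) has generators \(K_j^{\pm1}\), for \(j\in[r]\), and \(E_i,F_i\), for \(i\in[r-1]\); see \cite[Section~3]{Mit06}. Among its defining relations, the \(K_j\) commute, conjugation by \(K_j\) rescales \(E_i\) and \(F_i\), and the supercommutator of \(E_i\) and \(F_j\) is a Laurent polynomial in the \(K\)'s. Consequently
\begin{equation}
\label{eq:triangular}
 U=\operatorname{span}\{u^-u^0u^+\},
\end{equation}
where \(u^-\), \(u^0\) and \(u^+\) run over monomials in the \(F_i\), the \(K_j^{\pm1}\) and the \(E_i\), respectively. With \(A_i=K_i^{(-1)^{\bar i}}K_{i+1}^{-(-1)^{\overline{i+1}}}\), the coproduct is
\begin{gather*}
 \Delta(K_j)=K_j\otimes K_j,\\
 \Delta(E_i)=E_i\otimes A_i^{-1}+1\otimes E_i,\qquad
 \Delta(F_i)=F_i\otimes1+A_i\otimes F_i.
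\end{gather*}
On the basis \(v_\star,v_1,\ldots,v_r\) of \(\K v_\star\oplus V\), we have \(K_jv_b=v^{-\delta_{jb}}v_b\), \(E_iv_b=\delta_{b,i+1}v_i\) and \(F_iv_b=\delta_{bi}v_{i+1}\). Write \(A_iv_b=\kappa_i(b)v_b\), so that \(\kappa_i(b)\) is a power of \(v\).

We identify a word \(\bb=b_1\cdots b_n\) with \(v_{b_1}\otimes\cdots\otimes v_{b_n}\in W\). Let \(W_\gamma\) be the span of the words of weight \(\gamma\). Since \(K_j\) acts on it by \(v^{-\gamma_j}\), the \(W_\gamma\) are the joint eigenspaces of the \(K_j\). If \(\bc\) is obtained from \(\bb\) by changing one letter \(b_k=i+1\) to \(i\), the coproduct gives the matrix entries
\begin{equation}
\label{eq:EF}
 (E_i)_{\bc,\bb}=\epsilon\prod_{l>k}\kappa_i(b_l)^{-1},\qquad
 (F_i)_{\bb,\bc}=\epsilon\prod_{l<k}\kappa_i(b_l),
\end{equation}
where \(\epsilon=(-1)^{(\bar i+\overline{i+1})(\bar b_1+\cdots+\bar b_{k-1})}\). All other entries vanish. Thus \(E_i\) changes one letter \(i+1\) to \(i\), and \(F_i\) changes one letter \(i\) to \(i+1\), in all possible ways and with nonzero coefficients.

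Let \(p_k\) be the projection that keeps the words with \(b_k=\star\) and kills the others. Let \(P_j\) act by \(p_1\cdots p_j\), and let \(T_i\) act on the letters in positions \(i,i+1\) by
\begin{equation}
\label{eq:T}
 bc\longmapsto
 \begin{cases}
 -(-1)^{\bar b\bar c}\,v\,cb+(q-1)\,bc,&b<c,\\
 -(-1)^{\bar b\bar c}\,v\,cb,&b>c,\\
 -bc,&b=c\text{ even},\\
 q\,bc,&b=c\text{ odd}.
 \end{cases}
\end{equation}
The actions in \cite[Section~3.1]{JL26} are obtained by conjugating both of ours by the diagonal map \(\bb\mapsto v^{-\operatorname{inv}(\bb)}\bb\), where \(\operatorname{inv}\) counts inversions. This change of basis does not affect Theorem~\ref{thm:main}.

The operator \eqref{eq:T} is \(-v\) times the usual \(R\)-matrix of \(\mathfrak{gl}(m+1|s)\) at parameter \(v^{-1}\), and \(U\) acts through the generators of that quantum superalgebra which do not involve the first letter. Hence the \(T_i\) satisfy the braid and quadratic relations and commute with \(U\). These are direct computations on two or three tensor factors \cite[Theorem~2.1 and Propositions~4.1--4.2]{Mit06}.

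\begin{proposition}
\label{prop:action}
These operators define an action of \(\bH\) that commutes with \(U\). Its image contains \(p_1,\ldots,p_n\).
\end{proposition}

\begin{proof}
The \(p_k\) commute with \(U\), since \(U\) does not move stars. In positions \(i,i+1\), the operator \(T_i^{-1}=q^{-1}(T_i-q+1)\) preserves the span of the pairs without a star, and for \(b\in[r]\) it acts by
\[
 {\star}{\star}\mapsto-{\star}{\star},\qquad
 {\star}b\mapsto-v^{-1}\,b{\star},\qquad
 b{\star}\mapsto-v^{-1}\,{\star}b+(q^{-1}-1)\,b{\star}.
\]
Evaluating on these four kinds of pairs gives
\[
 p_iT_i^{-1}p_i=-p_ip_{i+1},\qquad
 p_{i+1}=\bigl(q+(1-q)p_i\bigr)\,T_i^{-1}p_iT_i^{-1}.
\]
The first identity gives \(P_{i+1}=-P_iT_i^{-1}P_i\). The remaining relations hold because \(T_j\) commutes with \(p_k\) for \(k\ne j,j+1\), and \(T_jp_jp_{j+1}=p_jp_{j+1}T_j=-p_jp_{j+1}\). Since \(p_1=P_1\), the second identity shows by induction that every \(p_k\) lies in the image.
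\end{proof}

\section{Quantum super Schur--Weyl duality}
\label{sec:duality}

We first show that both actions are completely reducible and find cyclic vectors for them. We then compute the centralizers, starting with large alphabets. The last step identifies the summands.

Let \(\cU\) and \(\cH\) be the images of \(U\) and \(\bH\) in \(\End_\K(W)\). A prime on a subalgebra denotes its centralizer.

\subsection{Complete reducibility and cyclic words}

\begin{lemma}
\label{lem:semisimple}
The space \(W\) is a semisimple module for each of \(\cU\) and \(\cH\). In particular, \(\cU''=\cU\) and \(\cH''=\cH\).
\end{lemma}

\begin{proof}
Extend complex conjugation to \(\K\) by fixing \(v\), and give \(W\) the Hermitian form for which the words are orthonormal. If \(w\ne0\), then \(\langle w,w\rangle\) is positive at all but finitely many real values of \(v\), so it is nonzero. Thus \(W=M\oplus M^\perp\) for every subspace \(M\).

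The generators have entries in \(\mathbb Q(v)\), so their adjoints are their transposes. The matrices of \(T_i\), \(P_j\) and \(K_j\) are symmetric. In \eqref{eq:EF}, the second entry is the first multiplied by \(\prod_{l\ne k}\kappa_i(b_l)\), which means that
\[
 E_i^{\mathsf t}A_i=\kappa_i(i)F_i .
\]
Hence both algebras are closed under adjoints, and the orthogonal complement of a submodule is a submodule. The last assertion is the Jacobson density theorem for a finite-dimensional semisimple module.
\end{proof}

\begin{lemma}
\label{lem:H-cyclic}
Every word \(\bb\) of weight \(\gamma\) satisfies \(\cH\bb=W_\gamma\).
\end{lemma}

\begin{proof}
The algebra \(\cH\) preserves weights. By \eqref{eq:T}, a submodule that contains a word also contains the word obtained by exchanging any two adjacent letters.
\end{proof}

The \emph{support} of a word is the set of its nonstar positions. For \(I\subseteq[n]\), let \(M_I\) be the span of the words with support \(I\). It is a \(U\)-submodule, and by Proposition~\ref{prop:action} the projection onto it satisfies
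\begin{equation}
\label{eq:projection}
 \pi_I=\prod_{k\in I}(1-p_k)\prod_{k\notin I}p_k\in\cH .
\end{equation}
Call a word \emph{plain} if no letter of \([r]\) occurs in it twice.

\begin{lemma}
\label{lem:U-cyclic}
If \(r\ge n\), every plain word \(\bb\) with support \(I\) satisfies \(\cU\bb=M_I\).
\end{lemma}

\begin{proof}
We first obtain all plain words. Let \(\bc\in\cU\bb\) be a plain word, and form \(\tilde\bc\) by interchanging the letters \(i\) and \(i+1\). If neither occurs, then \(\tilde\bc=\bc\). If exactly one occurs, then \(E_i\bc\) or \(F_i\bc\) is a nonzero multiple of \(\tilde\bc\). If both occur, then \(F_iE_i\bc=\alpha\bc+\beta\tilde\bc\) with \(\beta\ne0\). In each case \(\tilde\bc\in\cU\bb\). These interchanges generate \(\mathfrak S_r\), which is transitive on the plain words with support \(I\).

Now suppose that some word \(\bc\) with support \(I\) is not in \(\cU\bb\). It repeats some letter \(j\in[r]\), and since \(r\ge n\) it omits some letter \(k\in[r]\). Choose \((\bc,j,k)\) so that \(\bc\) has as many distinct letters as possible and, subject to this, \(|j-k|\) is least. Let \(l=k\pm1\) be the neighbor of \(k\) on the side of \(j\). By minimality, \(l\) occurs in \(\bc\). Change one occurrence of \(l\) to \(k\), and call the result \(\tilde\bc\).

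The letter \(k\) occurs only once in \(\tilde\bc\), so \(E_{k-1}\) or \(F_k\) sends \(\tilde\bc\) to a nonzero multiple of \(\bc\). Hence \(\tilde\bc\notin\cU\bb\). If \(l\) is repeated in \(\bc\), then \(\tilde\bc\) has more distinct letters than \(\bc\). Otherwise \(\tilde\bc\) has equally many, repeats \(j\) and omits \(l\), with \(|j-l|<|j-k|\). Both cases contradict our choice.
\end{proof}

\subsection{The two centralizers}

\begin{proposition}
\label{prop:large}
If \(r\ge n\), then \(\cU'=\cH\) and \(\cH'=\cU\).
\end{proposition}

\begin{proof}
Let \(f\in\cU'\). For each \(I\subseteq[n]\), choose a plain word \(\bb_I\) with support \(I\). Since \(f\) commutes with the \(K_j\), it preserves weight spaces. Lemma~\ref{lem:H-cyclic} therefore gives \(h_I\in\cH\) with \(f\bb_I=h_I\bb_I\). Both \(f\) and \(h_I\) commute with \(\cU\), so they agree on \(\cU\bb_I\), which is \(M_I\) by Lemma~\ref{lem:U-cyclic}. By \eqref{eq:projection},
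\[
 f=\sum_{I\subseteq[n]}h_I\pi_I\in\cH .
\]
Thus \(\cU'=\cH\), and \(\cH'=\cU''=\cU\) by Lemma~\ref{lem:semisimple}.
\end{proof}

\begin{proposition}
\label{prop:all}
For all \(m\), \(s\) and \(n\), we have \(\cH'=\cU\) and \(\cU'=\cH\).
\end{proposition}

\begin{proof}
Add odd letters \(r+1,\ldots,r+n\), and let \(\widehat W\supset W\) be the tensor space for \(\mathfrak{gl}(m|s+n)\). Let \(e\) be the projection of \(\widehat W\) onto \(W\) that kills every word containing a new letter. The action of \(\bH\) on \(\widehat W\) extends that on \(W\), and it commutes with \(e\) because it preserves weights.

Let \(f\in\cH'\). Then \(fe\) is an \(\bH\)-endomorphism of \(\widehat W\), so by Proposition~\ref{prop:large} it is the action of an element of \(U_{v^{-1}}(\mathfrak{gl}(m|s+n))\). By \eqref{eq:triangular} for that algebra, \(f\) is a linear combination of operators
\[
 e\,u^-u^0u^+\big|_W .
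\]
The generators \(E_i,F_i\) with \(i<r\) and \(K_j\) with \(j\le r\) commute with \(e\) and restrict to the generators of \(\cU\). The other \(K_j\) are the identity on \(W\). For \(i\ge r\), we have \(E_iW=0\) because \(E_i\) removes a new letter, and \(eF_i=0\) because \(F_i\) creates one. Each displayed operator is therefore zero or a product of generators of \(\cU\). Thus \(\cH'=\cU\), and \(\cU'=\cH''=\cH\) by Lemma~\ref{lem:semisimple}.
\end{proof}

\subsection{The bimodule decomposition}

\begin{lemma}
\label{lem:multiplicity}
Let \(\gamma\) be a weight with sum \(a\le n\). The multiplicity of \(N_\lambda\) in \(W_\gamma\) is \(k_{\lambda\gamma}\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semisimple} and \ref{N1}, we may write \(W_\gamma\cong\bigoplus_\lambda N_\lambda^{\oplus c_\lambda}\). The words of weight \(\gamma\) have exactly \(n-a\) stars. Those that begin with \(n-a\) stars form a basis of \(P_{n-a}W_\gamma\), and they generate \(W_\gamma\) by Lemma~\ref{lem:H-cyclic}. Hence \(P_{n-a}\) is nonzero on every simple summand. If \(a>0\), then \(P_{n-a+1}\) kills \(W_\gamma\). By \ref{N2}, only partitions of \(a\) occur, and
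\[
 P_{n-a}W_\gamma\cong\bigoplus_{\lambda\vdash a}(P_{n-a}N_\lambda)^{\oplus c_\lambda}
\]
compatibly with \(\mathsf T_{n-a+1},\ldots,\mathsf T_{n-1}\).

Take the trace of an arbitrary product of these operators, and put \(v=1\). By \ref{N3}, the right side gives the character \(\sum_\lambda c_\lambda\chi^\lambda\) of \(\mathfrak S_a\). On the left side, \eqref{eq:T} shows that \(\mathsf T_i=-q^{-1}T_i\) becomes the signed exchange \(bc\mapsto(-1)^{\bar b\bar c}cb\). So \(\mathfrak S_a\) permutes the lines spanned by the basis words transitively. The line of the weakly increasing word has stabilizer \(\mathfrak S_\gamma\), which acts on it by \(\theta_\gamma\). The left side thus gives the induced character in \eqref{eq:young}, and \(c_\lambda=k_{\lambda\gamma}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about centralizers is Proposition~\ref{prop:all}. For \(|\lambda|\le n\), consider the \(U\)-module \(L_\lambda=\Hom_\bH(N_\lambda,W)\). By Lemma~\ref{lem:semisimple}, \ref{N1} and \eqref{eq:schur},
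\[
 W\cong\bigoplus_{|\lambda|\le n}L_\lambda\otimes_\K N_\lambda,
 \qquad
 \cU=\cH'=\bigoplus_{|\lambda|\le n}\End_\K(L_\lambda)\otimes1 .
\]
Hence each \(L_\lambda\) is zero or simple. Its \(\gamma\)-weight space is \(\Hom_\bH(N_\lambda,W_\gamma)\), which has dimension \(k_{\lambda\gamma}\) by Lemma~\ref{lem:multiplicity}.

By Lemma~\ref{lem:hook}, \(L_\lambda\) is nonzero exactly when \(\lambda\in H(m,s)\), and it then contains a nonzero vector of weight \(\lambda^\natural\). Since \(E_i\) increases \(\gamma_1+\cdots+\gamma_i\), the same lemma shows that every \(E_i\) kills this vector. Thus \(L_\lambda\) is simple of highest weight \(\lambda^\natural\), that is, \(L_\lambda\cong L_{m|s}(\lambda)\). In the grading inherited from \(W\), the highest weight vector has the parity of \(\sum_{j>m}\lambda^\natural_j=\sum_{i>m}\lambda_i\), as in \cite{JL26}.
\end{proof}

\begin{remark}
The proof shows that \(L_{m|s}(\lambda)\) has weight multiplicities \(k_{\lambda\gamma}\). Its character is therefore the generating function of hook tableaux of shape \(\lambda\), which is the hook Schur function of \cite{BR87}.
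\end{remark}

\begin{remark}
If the letter \(\star\) and the generators \(P_j\) are omitted, only the support \(I=[n]\) remains, and the \(N_\lambda\) are replaced by the seminormal modules of the type \(A\) Hecke algebra. The arguments of this section then prove the Moon--Mitsuhashi duality on \(V^{\otimes n}\).
\end{remark}

\begin{thebibliography}{DGM25}

\bibitem[BKK00]{BKK00}
G.~Benkart, S.-J.~Kang and M.~Kashiwara,
\emph{Crystal bases for the quantum superalgebra \(U_q(\mathfrak{gl}(m,n))\)},
J. Amer. Math. Soc. \textbf{13} (2000), 295--331.

\bibitem[BR87]{BR87}
A.~Berele and A.~Regev,
\emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras},
Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[DGM25]{DGM25}
S.~Doty, A.~Giaquinto and S.~Martin,
\emph{Lowering operators, orthogonal decomposition of tensor space, and quantized Schur--Weyl duality},
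arXiv:2511.00169.

\bibitem[Gre80]{Gre80}
J.~A.~Green,
\emph{Polynomial Representations of \(GL_n\)},
Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Hal04]{Hal04}
T.~Halverson,
\emph{Representations of the \(q\)-rook monoid},
J. Algebra \textbf{273} (2004), 227--251.

\bibitem[HR04]{HR04}
T.~Halverson and A.~Ram,
\emph{\(q\)-rook monoid algebras, Hecke algebras, and Schur--Weyl duality},
arXiv:math/0401330.

\bibitem[Ito15]{Ito15}
M.~Itoh,
\emph{A \(q\)-analogue of derivations on the tensor algebra and the \(q\)-Schur--Weyl duality},
Lett. Math. Phys. \textbf{105} (2015), 1467--1477.

\bibitem[Jim86]{Jim86}
M.~Jimbo,
\emph{A \(q\)-analogue of \(U(\mathfrak{gl}(N+1))\), Hecke algebra, and the Yang--Baxter equation},
Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[JL26]{JL26}
N.~Jing and N.~Liu,
\emph{Quantum super Schur--Weyl duality and character formulas for mirabolic Hecke algebras},
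arXiv:2610.11101.

\bibitem[Mac95]{Mac95}
I.~G.~Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem[Mit06]{Mit06}
H.~Mitsuhashi,
\emph{Schur--Weyl reciprocity between the quantum superalgebra and the Iwahori--Hecke algebra},
Algebr. Represent. Theory \textbf{9} (2006), 309--322; arXiv:math/0506156.

\bibitem[Moo03]{Moo03}
D.~Moon,
\emph{Highest weight vectors of irreducible representations of the quantum superalgebra \(U_q(\mathfrak{gl}(m,n))\)},
J. Korean Math. Soc. \textbf{40} (2003), 1--28.

\bibitem[Ram97]{Ram97}
A.~Ram,
\emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras},
Proc. London Math. Soc. (3) \textbf{75} (1997), 99--133.

\bibitem[SS99]{SS99}
M.~Sakamoto and T.~Shoji,
\emph{Schur--Weyl reciprocity for Ariki--Koike algebras},
J. Algebra \textbf{221} (1999), 293--314.

\bibitem[Ser84]{Ser84}
A.~N.~Sergeev,
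\emph{The tensor algebra of the identity representation as a module over the Lie superalgebras \(\mathfrak{Gl}(n,m)\) and \(Q(n)\)},
Mat. Sb. \textbf{123} (1984), 422--430.

\bibitem[Wan26]{Wan26}
J.~Wan,
\emph{Mirabolic Hecke algebras, Schur--Weyl duality and Frobenius character formulas},
arXiv:2603.00603.

\bibitem[Zha18]{Zha18}
D.~Zhao,
\emph{Schur--Sergeev duality for Ariki--Koike algebras},
arXiv:1808.08484.

\end{thebibliography}

\end{document}
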